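\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\renewcommand{\theenumi}{{\upshape(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
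\DeclareMathOperator{\Coh}{Coh}

\begin{document}

\title[Equivariant Artin approximation]
{Equivariant Artin approximation holds only for reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14B12; Secondary 14L30, 14R20, 14A20, 32S65}
\keywords{Artin approximation, non-reductive groups, locally nilpotent
derivations, first integrals, algebraic stacks}

\begin{abstract}
We show that every non-reductive complex affine algebraic group has two
algebraic actions on an affine space that are formally conjugate at a fixed
point, but neither \'etale-locally nor holomorphically conjugate. Thus
equivariant Artin approximation characterizes the reductive groups.
\end{abstract}

\maketitle

\section{Introduction}
By a theorem of Artin, two pointed varieties with isomorphic completed local
rings have a common \'etale neighborhood \cite[Cor.~2.6]{Art69}. This article
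is about the same statement in the presence of a group action. We work over
$\C$, and reductive groups need not be connected.

Let an affine algebraic group $G$ act on affine varieties $X$ and $Y$, fixing
points $x$ and $y$. One can ask for the two actions to agree near these points
\begin{enumerate}
\item formally, that is, on the completed local rings;
\item holomorphically, that is, on small Euclidean neighborhoods; or
\item on a common equivariant \'etale neighborhood.
\end{enumerate}
Precise definitions are in \S\ref{S:conj}. If $G$ is reductive, then the first
condition implies the other two. For smooth varieties this follows from Luna's
slice theorem \cite{Lun73}. Bierstone and Milman proved a general equivariant
approximation theorem for reductive groups \cite{BM79}, and Alper, Hall and
Rydh extended Artin's statement to algebraic stacks at points with linearly
reductive stabilizer \cite[Thm.~4.19]{AHR20}.

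The proofs of these results all use reductivity, and the problem is to decide
for which other groups the conclusion survives. Unipotent groups look
promising. Their orbits are closed affine spaces, generic orbits are separated
by rational invariants, and there are no eigenvalues to cause small divisors.
Our main result is that the conclusion survives for no other group, even on
affine space.

\begin{theorem}\label{T:main}
Let $G$ be a complex affine algebraic group. The following are equivalent.
\begin{enumerate}
\item\label{TI:red} $G$ is reductive.
\item\label{TI:et} Any two smooth affine $G$-varieties that are formally
  conjugate at fixed points are \'etale-locally conjugate at these points.
\item\label{TI:hol} For every $n$, any two algebraic actions of $G$ on $\A^n$
  that fix the origin and are formally conjugate there are holomorphically
  conjugate there.
\end{enumerate}
\end{theorem}

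The new implication is \ref{TI:hol}$\implies$\ref{TI:red}, and its essential
case is the additive group. Recall that a derivation of a polynomial ring is
\emph{triangular} if it sends each variable to a polynomial in the preceding
ones. It is then locally nilpotent, so it generates an algebraic action of
$\Ga$. A \emph{first integral} of a vector field is a function that it
annihilates.

\begin{theorem}\label{T:Ga}
There are triangular derivations $D_0$ and $D_1$ of the polynomial ring in $29$
variables over $\Q$, both vanishing at the origin, with the following
properties.
\begin{enumerate}
\item\label{TI:formal} They are conjugate by a formal automorphism that is
  tangent to the identity.
\item\label{TI:dims} The differentials at the origin of the germs of
  holomorphic first integrals span a space of dimension at least $17$ for
  $D_0$, and of dimension $16$ for $D_1$.
\end{enumerate}
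In particular, no germ of biholomorphism at the origin takes $D_0$ to $D_1$, or
to the product of $D_1$ with a unit.
\end{theorem}

\subsection*{Application to invariant equations}
The theorem of Bierstone and Milman approximates equivariant formal solutions
of analytic equations by equivariant convergent ones, for linear
representations of a reductive group. Without reductivity, this already fails
for one linear equation with polynomial coefficients.

\begin{corollary}\label{C:equation}
There are a linear action of $\Ga^6$ on $\C^{18}$ and invariant polynomials
$a_1,a_2,a_3,f$ such that the equation
\[
a_1\varphi_1+a_2\varphi_2+a_3\varphi_3=f
\]
has a solution in invariant formal power series, but none in invariant
convergent power series.
\end{corollary}

\subsection*{Application to algebraic stacks}
If $x$ is a closed point of an algebraic stack $\cX$, let $\cX^{[m]}$ denote
the $m$th infinitesimal neighborhood of its residual gerbe. The next result
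shows that, at a point with non-reductive stabilizer, these neighborhoods need
not determine the \'etale-local structure. This is so even for smooth stacks
that are quotients by that stabilizer.

\begin{corollary}\label{C:stacks}
Let $G$ be a non-reductive affine algebraic group. There are two actions of $G$
on some $\A^n$, fixing the origin, whose quotient stacks $(\cX_0,x_0)$ and
$(\cX_1,x_1)$, pointed at the origin, have the following properties.
\begin{enumerate}
\item\label{CI:formal} There are compatible isomorphisms
  $\gamma_m\colon\cX_1^{[m]}\to\cX_0^{[m]}$ over $BG$ for all $m\geq 0$.
\item\label{CI:etale} No pointed algebraic stack admits \'etale morphisms to
  both $(\cX_0,x_0)$ and $(\cX_1,x_1)$.
\item\label{CI:tensor} Let $(\cW,w)\to(\cX_1,x_1)$ be an \'etale morphism of
  finite presentation that induces an isomorphism on first infinitesimal
  neighborhoods. Then the tensor functor $\Coh(\cX_0)\to\Coh(\cW^{[1]})$ given
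  by $\gamma_1$ does not lift to a right exact tensor functor
  $\Coh(\cX_0)\to\Coh(\cW)$.
\end{enumerate}
\end{corollary}

\subsection*{On the proof}
The idea is to hide a differential equation with an irregular singular point
inside a ring of invariants. There are three steps.
\begin{enumerate}
\item Nagata's ring of invariants is made of plane curves with prescribed
  multiplicities at nine points. We put the points on a cuspidal cubic and
  restrict the curves to it. The cusp then imposes a relation between
  coefficients that involves the operator $\tau\,d/d\tau$.
  (Section~\ref{S:nagata})
\item A suitable ideal membership problem in this ring becomes Euler's equation
  $g=\tau^2g'+\tau^3$, whose only formal solution diverges.
  (Section~\ref{S:main})
\item Adjoining variables turns the solutions of this membership problem into
  first integrals of a single triangular derivation. Using further variables as
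  time parameters, we pass from $\Ga$ to any non-reductive group.
  (Sections~\ref{S:Ga} and~\ref{S:general})
\end{enumerate}

\subsection*{Open questions}
Neither of the actions in our examples is formally linearizable, so we do not
answer the following question.

\begin{question}
Is every formally linearizable action of an affine algebraic group on a smooth
variety \'etale-locally linearizable?
\end{question}

We also make no claim in positive characteristic, where the factorials on which
the proof rests are eventually zero.

\subsection*{Relation to other work}
Approximation with constraints is known to fail for transcendental analytic
data, by Gabrielov's example \cite{Gab71}. For algebraic data, nested
constraints can be imposed, by Popescu's theorem \cite{Pop86}; see \cite{Ron18}
for a survey. All the data in this article are polynomial. Divergent
conjugacies between polynomial vector fields are classical, and Euler's
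equation is the standard source of them, but the flows in those examples are
not algebraic.

There is an easy pair of stacks satisfying \ref{CI:formal} and \ref{CI:etale}
of Corollary~\ref{C:stacks} with $G=\Ga$. Take the classifying stacks over
$\A^1$ of the constant group $\Ga$ and of a degeneration of $\Gm$ to $\Ga$; the
logarithm identifies their completions. This degeneration appears in
\cite{AHR20} to show that the slice theorem needs a reductive stabilizer.
However, the two stacks are told apart by their generic stabilizers, and the
second is not a quotient by $\Ga$. The example therefore says nothing about
actions of a fixed group. We know of no earlier example of algebraic actions of
one group on smooth varieties that are formally, but not \'etale-locally,
conjugate.

The linear action in \S\ref{S:nagata} and the description of its invariants are
due to Nagata \cite{Nag60}; see also \cite{Muk01}. Placing the nine points on a
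cuspidal cubic, and counting curves by restriction to it, is Steinberg's idea
\cite{Ste97}. We reprove the facts that we use. Theorem~\ref{T:main} is
analogous to Popov's characterization of reductive groups by finite generation
of invariants \cite{Pop79}, but does not use it.

\section{Conjugacy and first integrals}\label{S:conj}
Let $G$ be an affine algebraic group. Let $(X,x)$ and $(Y,y)$ be smooth affine
$G$-varieties with fixed points.

\begin{definition}
We say that $(X,x)$ and $(Y,y)$ are
\begin{enumerate}
\item \emph{formally conjugate} if there is an isomorphism
  $\widehat{\sO}_{Y,y}\to\widehat{\sO}_{X,x}$ of $\C$-algebras that is
  $G$-equivariant modulo each power of the maximal ideal;
\item \emph{holomorphically conjugate} if there is a biholomorphism of germs
  $(X,x)\to(Y,y)$ that intertwines the actions of $\Lie G$ by vector fields;
\item \emph{\'etale-locally conjugate} if there are an affine $G$-scheme with a
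  fixed point $(W,w)$ and equivariant \'etale morphisms $(W,w)\to(X,x)$ and
  $(W,w)\to(Y,y)$.
\end{enumerate}
\end{definition}

An \'etale morphism is a local biholomorphism, so the third condition implies
the second. For disconnected $G$ one could ask for more in the second
condition, but the weak version makes our counterexamples stronger. We recall
the standard argument for reductive groups \cite{Lun73}.

\begin{lemma}\label{L:luna}
If $G$ is reductive, then formal conjugacy implies \'etale-local conjugacy.
\end{lemma}
\begin{proof}
A formal conjugacy identifies the representations $T_xX$ and $T_yY$; call them
$T$. Equivariant sections of $\fm_x\to\fm_x/\fm_x^2$ and
$\fm_y\to\fm_y/\fm_y^2$ give equivariant morphisms $X\to T$ and $Y\to T$ that
are \'etale at $x$ and $y$. The locus in $X\times_TY$ where one of the
projections is not \'etale is closed and $G$-stable, and it misses the fixed
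point $w=(x,y)$. As $G$ is reductive, some invariant function vanishes on this
locus and not at $w$. Let $W$ be the open set where that function is non-zero.
\end{proof}

We will distinguish actions by the following invariant.

\begin{definition}
Let $\mathcal{D}$ be a set of germs of holomorphic vector fields at a point $u$
of a complex manifold $U$. Put
\[
\Lambda(\mathcal{D})=\{\,d\Phi(u)\;:\;\Phi\in\sO^{\mathrm{an}}_{U,u},\
D\Phi=0\text{ for all }D\in\mathcal{D}\,\}\subseteq T_u^*U .
\]
We write $\Lambda(X,x)$ when $\mathcal{D}$ consists of the vector fields on $X$
coming from $\Lie G$.
\end{definition}

The vector space $\Lambda(\mathcal{D})$ depends only on the module of vector
fields generated by $\mathcal{D}$. If $(X,x)$ and $(Y,y)$ are holomorphically
conjugate, then clearly $\dim\Lambda(X,x)=\dim\Lambda(Y,y)$.

\section{Nagata's ring and a cuspidal cubic}\label{S:nagata}
Let
\[
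(\alpha_1,\dots,\alpha_9)=(1,-1,2,-2,3,-3,4,-5,0),\qquad
p_i=(1,\alpha_i,\alpha_i^3)\in\Q^3 .
\]
The $\alpha_i$ are distinct, $\alpha_9=0$ and $\sum\alpha_i=-1$. Hence
\[
\Pi(\lambda):=\prod_{i=1}^9(\lambda-\alpha_i)
=\lambda^9+\lambda^8+\text{(lower order terms)}.
\]
Viewed in $\mathbb{P}^2$, the $p_i$ are smooth points of the irreducible cubic
$z_1^3=z_0^2z_2$. A line contains at most three of them, so any eight of the
vectors $p_i$ span $\C^3$.

Let $A=\C[x_1,\dots,x_9,y_1,\dots,y_9]$ and
$\fg=\{c\in\C^9:\sum c_ip_i=0\}$. The six-dimensional vector group $\fg$ acts
linearly on $\Spec A=\C^{18}$ through the derivations
\[
\delta_c=\sum_{i=1}^9 c_ix_i\frac{\partial}{\partial y_i}.
\]
Let $R\subseteq A$ be the ring of invariants. Everything in this section and
the next is defined over $\Q$.

Grade $A$ by $\Z\times\Z^9$, with $\deg x_i=(0;e_i)$ and $\deg y_i=(1;e_i)$.
Each $\delta_c$ is homogeneous of degree $(-1;0)$, so $R$ is a graded subring.
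Put
\[
z=(z_0,z_1,z_2)=\sum_{i=1}^9\frac{y_i}{x_i}\,p_i .
\]

\begin{lemma}[Nagata]\label{L:nagata}
The elements of $R$ of degree $(n;m)$ are the products $x^mF(z)$, where $F$ is
a ternary form of degree $n$ with multiplicity at least $n-m_i$ at $p_i$ for
every $i$.
\end{lemma}
\begin{proof}
After inverting the $x_i$, the group $\fg$ acts by translations on the
coordinates $y_i/x_i$. The ring of invariants is then
$\C[x_1^{\pm1},\dots,x_9^{\pm1},z_0,z_1,z_2]$, and its elements of degree
$(n;m)$ are the products $x^mF(z)$ with $\deg F=n$.

Fix $i$ and write $z=(y_i/x_i)p_i+z'$. Expand
$F(sp_i+z')=\sum_j s^{n-j}F_j(z')$, where $F_j$ is a form of degree $j$. The
least $j$ with $F_j\neq0$ is the multiplicity $\mu_i$ of $F$ at $p_i$. The
three entries of $z'$ do not involve $x_i$ or $y_i$, and they are algebraically
independent because the other eight vectors span $\C^3$. So $F(z)$ has a pole
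of order exactly $n-\mu_i$ along $x_i=0$. Thus $x^mF(z)$ lies in $A$ if and
only if $m_i\geq n-\mu_i$ for all $i$.
\end{proof}

For integers $d$ and $k$, let $R_{d,k}$ be the part of $R$ of degree
$(3k;2k,\dots,2k,2k+d)$. By Lemma~\ref{L:nagata}, it is identified with the
space of forms of degree $3k$ that have multiplicity at least $k$ at
$p_1,\dots,p_8$ and at least $k-d$ at $p_9$. We record the following facts.
\begin{itemize}
\item $R_{d,k}R_{d',k'}\subseteq R_{d+d',k+k'}$.
\item The elements of $R_{d,k}$ are homogeneous polynomials of total degree
  $18k+d$.
\item $R_{d,k}=0$ if $k<0$. Also, $R_{d,0}=\C x_9^d$ if $d\geq0$, and
  $R_{d,0}=0$ if $d<0$.
\end{itemize}
The cubic itself gives an element
\[
t=x_1^2\cdots x_9^2\,(z_1^3-z_0^2z_2)\in R_{0,1}.
\]

We now restrict to the cubic. For $d,k\geq0$ and $h=x^mF(z)\in R_{d,k}$, put
\begin{equation}\label{E:rho}
\rho(h)=\frac{\lambda^d\,F(1,\lambda,\lambda^3)}{\Pi(\lambda)^k}.
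\end{equation}
Then $\rho(hh')=\rho(h)\rho(h')$, $\rho(t)=0$ and $\rho(x_9)=\lambda$. For
$d\geq1$, define the $d$-dimensional space
\[
P_{d,k}=\{\,c_0\lambda^d+c_1\lambda^{d-1}+\dots+c_d\;:\;c_1=-kc_0\,\}.
\]
It contains every polynomial of degree at most $d-2$.

\begin{lemma}\label{L:restrict}
Let $d\geq1$ and $k\geq0$.
\begin{enumerate}
\item\label{LI:image} $\rho(R_{d,k})\subseteq P_{d,k}$.
\item\label{LI:kernel} The kernel of $\rho$ on $R_{d,k}$ is $tR_{d,k-1}$.
\item\label{LI:onto} If $k\geq d$, then $\rho(R_{d,k})=P_{d,k}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For \ref{LI:image}, the multiplicity conditions show that $\rho(h)$ is a
polynomial, and that it is divisible by $\lambda^{d-k}$ when $k\leq d$. The
polynomial $F(1,\lambda,\lambda^3)$ is a combination of monomials
$\lambda^{j+3l}$ with $j+l\leq 3k$. It therefore has degree at most $9k$ and no
term $\lambda^{9k-1}$. At infinity we have
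$\Pi^{-k}=\lambda^{-9k}(1-k\lambda^{-1}+\cdots)$. Hence
$\rho(h)=c\lambda^d-kc\lambda^{d-1}+\cdots$, where $c$ is the coefficient of
$\lambda^{9k}$ in $F(1,\lambda,\lambda^3)$.

For \ref{LI:kernel}, note that $\rho(h)=0$ if and only if $F$ is divisible by
the equation of the cubic. Dividing by this equation lowers the degree by three
and the multiplicity at each $p_i$ by one.

For \ref{LI:onto}, the proof of \ref{LI:image} shows that
$\dim\rho(R_{d,j})\leq\min(j,d)$ for all $j\geq1$. As $\dim R_{d,0}=1$, it
follows from \ref{LI:kernel} that
\[
\dim R_{d,k}=1+\sum_{j=1}^k\dim\rho(R_{d,j})
\leq 1+\sum_{j=1}^k\min(j,d)=1+kd-\binom d2 .
\]
On the other hand, counting linear conditions on forms of degree $3k$ gives
\[
\dim R_{d,k}\geq\binom{3k+2}{2}-8\binom{k+1}{2}-\binom{k-d+1}{2}
=1+kd-\binom d2 .
\]
So equality holds throughout, and in particular $\dim\rho(R_{d,k})=d$.
\end{proof}

\section{The Main Lemma}\label{S:main}
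By Lemma~\ref{L:restrict}\ref{LI:onto}, we can choose elements with rational
coefficients
\[
a_1\in R_{4,4},\qquad a_2'\in R_{3,4},\qquad a_2''\in R_{3,5},\qquad
f\in R_{5,6}
\]
such that
\[
\rho(a_1)=1,\qquad\rho(a_2')=-1,\qquad\rho(a_2'')=\lambda,\qquad\rho(f)=1.
\]
Put $a_2=a_2'+a_2''$ and $a_3=t$.

Let $\widehat R\subseteq\C[[x,y]]$ be the ring of formal power series killed by
all the $\delta_c$, and let $R^{\mathrm{an}}\subseteq\widehat R$ be the subring
of convergent ones. Each $(\Z\times\Z^9)$-homogeneous component of an element
of $\widehat R$ is a polynomial and lies in $R$.

\begin{lemma}[Main Lemma]\label{L:main}\leavevmode
\begin{enumerate}
\item\label{LI:formal} There are $\varphi_1,\varphi_2,\varphi_3\in\widehat R$,
  without constant terms, such that
  \begin{equation}\label{E:member}
  a_1\varphi_1+a_2\varphi_2+a_3\varphi_3=f .
  \end{equation}
\item\label{LI:conv} If $\varphi_0,\dots,\varphi_3\in R^{\mathrm{an}}$ satisfy
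  \begin{equation}\label{E:syzygy}
  a_1\varphi_1+a_2\varphi_2+a_3\varphi_3=f\varphi_0 ,
  \end{equation}
  then $\varphi_i(0)=0$ for $i=0,1,2,3$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $d\geq0$, let $\widehat R_d=\prod_{k\geq0}R_{d,k}$. Since total degrees
tend to infinity with $k$, this is a subspace of $\widehat R$. Define
\[
\hat\rho\colon\widehat R_d\to\C[\lambda][[\tau]],\qquad
\sum_k h_k\mapsto\sum_k\rho(h_k)\tau^k .
\]
These maps are compatible with products. By
Lemma~\ref{L:restrict}\ref{LI:kernel}, the kernel of $\hat\rho$ on
$\widehat R_5$ is $t\widehat R_5$. By construction,
\[
\hat\rho(a_1)=\tau^4,\qquad\hat\rho(a_2)=\tau^4(\lambda\tau-1),\qquad
\hat\rho(f)=\tau^6 .
\]

Let $\varphi_1\in\widehat R_1$ and $\varphi_2\in\widehat R_2$, and write
$\theta=\tau\,d/d\tau$. By Lemma~\ref{L:restrict}\ref{LI:image}, there are
$g,u,v\in\C[[\tau]]$ such that
\[
\hat\rho(\varphi_1)=\lambda g-\theta g,\qquad
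\hat\rho(\varphi_2)=\lambda^2u-\lambda\,\theta u+v .
\]
So \eqref{E:member} holds for some $\varphi_3\in\widehat R_5$ if and only if
\[
\lambda g-\theta g+(\lambda\tau-1)(\lambda^2u-\lambda\,\theta u+v)=\tau^2 .
\]
The coefficient of $\lambda^3$ gives $u=0$. What remains is $g+\tau v=0$ and
$-\theta g-v=\tau^2$. Thus the condition is equivalent to
\begin{equation}\label{E:euler}
u=0,\qquad v=-\theta g-\tau^2,\qquad g=\tau\,\theta g+\tau^3 .
\end{equation}
The last equation has exactly one solution, namely
\begin{equation}\label{E:g}
g=\sum_{k\geq3}\frac{(k-1)!}{2}\,\tau^k .
\end{equation}

We now prove \ref{LI:formal}. Define $g$, $u$ and $v$ by \eqref{E:euler} and
\eqref{E:g}. Then $g$ is divisible by $\tau^3$ and $v$ by $\tau^2$. Hence, by
Lemma~\ref{L:restrict}\ref{LI:onto}, there are $\varphi_1\in\widehat R_1$ and
$\varphi_2\in\widehat R_2$ with $\hat\rho(\varphi_1)=\lambda g-\theta g$ and
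$\hat\rho(\varphi_2)=v$. As we have just seen, \eqref{E:member} then holds for
some $\varphi_3\in\widehat R_5$. Elements of $\widehat R_d$ have no constant
term when $d>0$.

For \ref{LI:conv}, suppose first that $\varphi_0(0)\neq0$. Then $\varphi_0$ is
a unit of $R^{\mathrm{an}}$, and dividing by it we may assume that
\eqref{E:member} holds. Replace $\varphi_1$, $\varphi_2$ and $\varphi_3$ by the
sums of their components in $\widehat R_1$, $\widehat R_2$ and $\widehat R_5$,
respectively. This preserves convergence, as it only discards monomials. It
also preserves \eqref{E:member}, as it amounts to taking the components of that
equation in $\widehat R_5$. By \eqref{E:g}, the component $h_k\in R_{1,k}$ of
$\varphi_1$ satisfies
\[
\rho(h_k)=\tfrac12(k-1)!\,(\lambda-k)\qquad(k\geq3).
\]
Choose a point $q\in\C^{18}$ at which all $x_i=1$ and
$z=(1,\frac12,\frac18)$. By \eqref{E:rho},
\[
h_k(q)=(k-1)!\,\bigl(\tfrac12-k\bigr)\,\Pi\bigl(\tfrac12\bigr)^k ,
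\]
and $\Pi(\frac12)\neq0$. But $h_k$ is the homogeneous part of degree $18k+1$ of
the convergent series $\varphi_1$, so $|h_k(q)|$ grows at most exponentially in
$k$. This is a contradiction, and so $\varphi_0(0)=0$.

The other constant terms are found from three components of \eqref{E:syzygy}.
In each of them the right hand side is zero, because $f\in R_{5,6}$ and
$R_{d,k}=0$ for $k<0$.
\begin{itemize}
\item The component in $R_{0,1}$ reads $\varphi_3(0)\,t=0$. So
  $\varphi_3(0)=0$.
\item Since $R_{-1,0}=0$, the component in $R_{3,4}$ gives
  $\varphi_2(0)\,a_2'\in tR_{3,3}$. Applying $\rho$, we get $\varphi_2(0)=0$.
\item The component in $R_{4,4}$ gives
  $\varphi_1(0)\,a_1+c\,x_9a_2'\in tR_{4,3}$ for some $c\in\C$. Applying
  $\rho$, we get $\varphi_1(0)-c\lambda=0$. So $\varphi_1(0)=0$.\qedhere
\end{itemize}
\end{proof}

\begin{remark}
The lemma implies Nagata's conclusion that $R$ is not finitely generated.
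Otherwise, $\widehat R$ would be the completion of the noetherian local ring of
$R$ at the origin. By faithful flatness, \eqref{E:member} would then have a
solution in that local ring, and hence in $R^{\mathrm{an}}$.
\end{remark}

\section{Actions of the additive group}\label{S:Ga}
Let $\delta_1,\dots,\delta_6$ be the derivations $\delta_c$ attached to a
rational basis of $\fg$. Consider $\A^{29}$ with coordinates
\[
b_0,\dots,b_6,\quad x_1,\dots,x_9,\quad y_1,\dots,y_9,\quad r_1,r_2,r_3,\quad w.
\]
For $\varepsilon\in\{0,1\}$, put
\[
\xi_\varepsilon=\sum_{i=1}^3a_i\frac{\partial}{\partial r_i}
+\varepsilon f\frac{\partial}{\partial w},
\qquad
D_\varepsilon=b_0\,\xi_\varepsilon+\sum_{j=1}^6b_j\,\delta_j .
\]
The derivations $D_0$ and $D_1$ have rational coefficients and vanish at the
origin. They are triangular for the displayed order of the variables.

\begin{proof}[Proof of Theorem~\ref{T:Ga}]
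For \ref{TI:formal}, take $\varphi_1,\varphi_2,\varphi_3$ as in
Lemma~\ref{L:main}\ref{LI:formal} and put
\[
\widehat\Phi=w-\varphi_1r_1-\varphi_2r_2-\varphi_3r_3 .
\]
This series is killed by each $\delta_j$, and
$\xi_1\widehat\Phi=f-\sum a_i\varphi_i=0$. So $D_1\widehat\Phi=0$. Let $\psi$
be the continuous automorphism of the formal power series ring that sends $w$
to $\widehat\Phi$ and fixes the other variables. It is tangent to the identity,
since $\varphi_i(0)=0$. We have $D_1\psi(w)=0=\psi D_0(w)$. On each of the
other variables, $D_0$ and $D_1$ take the same value, and this value does not
involve $w$. Hence $D_1\psi=\psi D_0$.

For \ref{TI:dims}, the sixteen functions $b_j$ and $x_i$ are first integrals of
both derivations, and $w$ is a first integral of $D_0$. It remains to show that
the linear part of any convergent series $\Phi$ with $D_1\Phi=0$ involves only
the $b_j$ and the $x_i$.

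Let $\Phi_0$ be obtained from $\Phi$ by setting all $b_j=0$. The part of
$D_1\Phi$ of degree one in the variables $b_j$ is
$b_0\,\xi_1\Phi_0+\sum b_j\,\delta_j\Phi_0$. Hence $\Phi_0$ is killed by
$\xi_1$ and by every $\delta_j$. Now expand $\Phi_0$ according to the degree in
$(r_1,r_2,r_3,w)$:
\[
\Phi_0=\chi+(\varphi_0w-\varphi_1r_1-\varphi_2r_2-\varphi_3r_3)+\cdots ,
\]
where $\chi$ and the $\varphi_i$ now denote convergent series in $x$ and $y$.
The $\delta_j$ preserve this degree and $\xi_1$ lowers it by one. So $\chi$ and
the $\varphi_i$ lie in $R^{\mathrm{an}}$, and \eqref{E:syzygy} holds. By
Lemma~\ref{L:main}\ref{LI:conv}, all $\varphi_i(0)$ vanish. Thus the linear
part of $\Phi$ involves neither $w$ nor the $r_i$.

Finally, let $\sum(\beta_ix_i+\beta_i'y_i)$ be the linear part of $\chi$. It is
invariant, so $\beta_i'c_i=0$ for all $i$ and all $c\in\fg$. Since $p_i$ is a
linear combination of the other eight vectors, there is a $c\in\fg$ with
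$c_i\neq0$. Hence $\beta_i'=0$ for all $i$.

We have shown that $\dim\Lambda(D_1)=16<\dim\Lambda(D_0)$. These numbers are
unchanged by biholomorphisms and by multiplication with units, which gives the
last claim.
\end{proof}

\section{Non-reductive groups}\label{S:general}
Let $G$ be an affine algebraic group whose unipotent radical $U$ is
non-trivial. By Mostow's theorem \cite{Mos56}, $G=U\rtimes L$ for a reductive
subgroup $L$. The quotient $\fa=U/[U,U]$ is a non-zero vector group on which
$L$ acts linearly, and $G$ surjects onto $\fa\rtimes L$. Let $E$ be the
representation of $L$ dual to $\fa$.

For $\varepsilon\in\{0,1\}$, let $X_\varepsilon$ be the affine space
$E\times\A^{29}$ with the following action of $\fa\rtimes L$, and hence of $G$:
\begin{equation}\label{E:action}
(u,l)\cdot(e,p)=\bigl(le,\ \exp(\langle le,u\rangle D_\varepsilon)\,p\bigr).
\end{equation}
Here $\exp(sD_\varepsilon)$ denotes the flow of $D_\varepsilon$, which is
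polynomial in $s$ and $p$. Formula \eqref{E:action} defines an action because
$\langle ll'e,u\rangle+\langle l'e,u'\rangle=\langle ll'e,u+lu'\rangle$. The
origin is a fixed point.

\begin{lemma}\label{L:general}
The pointed $G$-varieties $(X_0,0)$ and $(X_1,0)$ are formally conjugate, and
$\dim\Lambda(X_1,0)<\dim\Lambda(X_0,0)$.
\end{lemma}
\begin{proof}
Extend the automorphism $\psi$ of \S\ref{S:Ga} by the identity on the
coordinates of $E$. It commutes with $L$, which acts only on $E$. It also
intertwines the derivations $\langle e,u\rangle D_0$ and
$\langle e,u\rangle D_1$ for every $u\in\fa$. Modulo any power of the maximal
ideal, it therefore intertwines their exponentials. So it is a formal
conjugacy.

A convergent series $\Phi(e,p)$ is killed by $\Lie G$ if and only if it is
killed by $\Lie L$ and by $\langle e,u\rangle D_\varepsilon$ for all $u\in\fa$.
As $\fa\neq0$, the second condition says that $D_\varepsilon\Phi=0$. If both
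conditions hold, then the linear part of $\Phi(e,0)$ is $\Lie L$-invariant, and
$\Phi(0,p)$ is a first integral of $D_\varepsilon$. Conversely, the
$\Lie L$-invariant linear functions of $e$ are killed by $\Lie G$, and so are
the first integrals of $D_\varepsilon$. Hence
\[
\Lambda(X_\varepsilon,0)=(E^*)^{\Lie L}\oplus\Lambda(D_\varepsilon),
\]
and the inequality follows from Theorem~\ref{T:Ga}\ref{TI:dims}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Lemma~\ref{L:luna} shows that \ref{TI:red} implies \ref{TI:et}. Since
\'etale-local conjugacy implies holomorphic conjugacy, \ref{TI:et} implies
\ref{TI:hol}. If $G$ is not reductive, then \ref{TI:hol} fails for
$n=29+\dim\fa$ by Lemma~\ref{L:general}.
\end{proof}

\section{Applications}
\begin{proof}[Proof of Corollary~\ref{C:equation}]
Take the action of $\fg\cong\Ga^6$ from \S\ref{S:nagata} and the polynomials
from \S\ref{S:main}. Lemma~\ref{L:main}\ref{LI:formal} gives a formal solution.
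Lemma~\ref{L:main}\ref{LI:conv}, applied with $\varphi_0=1$, shows that there
is no convergent one.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:stacks}]
Let $\cX_\varepsilon=[X_\varepsilon/G]$, with $X_\varepsilon$ as in
\S\ref{S:general}. Then \ref{CI:formal} follows from the formal conjugacy in
Lemma~\ref{L:general}.

For \ref{CI:etale}, let $(\cX,x)$ be any smooth algebraic stack with a
$\C$-point. Choose a smooth morphism $(V,v)\to(\cX,x)$ from a pointed scheme.
Let $\mathcal{D}_V$ be the image of the anchor map $T_{V/\cX}\to T_V$ in the
holomorphic vector fields at $v$, and put
$\nu(\cX,x)=\dim\Lambda(\mathcal{D}_V)$.

This number is independent of $V$. Indeed, any two choices are dominated by a
third, so consider a smooth morphism $(V',v')\to(V,v)$. The module
$\mathcal{D}_{V'}$ contains the vertical vector fields and maps onto the
pullback of $\mathcal{D}_V$. The germs killed by $\mathcal{D}_{V'}$ are
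therefore exactly the pullbacks of the germs killed by $\mathcal{D}_V$.
Pullback is injective on cotangent spaces, so the two dimensions agree.

If $(\cW,w)\to(\cX,x)$ is \'etale and $V\to\cW$ is smooth, then
$T_{V/\cW}=T_{V/\cX}$. So $\nu(\cW,w)=\nu(\cX,x)$. Taking $V=X_\varepsilon$
gives $\nu(\cX_\varepsilon,x_\varepsilon)=\dim\Lambda(X_\varepsilon,0)$. These
two numbers differ by Lemma~\ref{L:general}, which proves \ref{CI:etale}.

For \ref{CI:tensor}, we use Tannaka duality \cite[Thm.~1.1]{HR19}: if $\cX$ is
a noetherian algebraic stack with affine stabilizers and $T$ is a locally
excellent algebraic stack, then pullback is an equivalence from the groupoid of
morphisms $T\to\cX$ to the groupoid of right exact tensor functors
$\Coh(\cX)\to\Coh(T)$. Apply this with $\cX=\cX_0$, and with $T=\cW$ and
$T=\cW^{[1]}$. A lift as in \ref{CI:tensor} would come from a morphism
$h\colon\cW\to\cX_0$ that restricts to an isomorphism
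$\cW^{[1]}\to\cX_0^{[1]}$.

Both $\cW$ and $\cX_0$ are smooth. The fiber of the cotangent complex of either
stack at the marked point has two cohomology groups: the conormal space of the
residual gerbe, and the dual of the Lie algebra of the stabilizer. The morphism
$h$ induces isomorphisms on both. So the relative cotangent complex of $h$
vanishes at $w$. As this complex is perfect, $h$ is \'etale in a neighborhood
of $w$. This contradicts \ref{CI:etale}.
\end{proof}

\end{document}
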